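\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mt}{\mathcal T}
\newcommand{\vspan}[1]{\langle #1 \rangle}

\title{Short proofs of Erd\H{o}s-Ko-Rado theorems for circle geometries and polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adriaensen determined the largest intersecting families of circles in Möbius planes of even order and in ovoidal Laguerre planes, and deduced the corresponding result for polynomials of bounded degree over a finite field.
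We give short elementary proofs of these theorems.
The results on circles all start from one identity, obtained directly from the axioms, and the result on polynomials follows from an independent double count.

The proofs do not need the geometry to be ovoidal.
They apply to every finite Laguerre plane of order greater than 2, and the same method settles every finite Minkowski plane.
\end{abstract}

\section{Introduction}

A family of sets is \emph{intersecting} if no two of its members are disjoint.
The study of such families goes back to the following result of Erd\H{o}s, Ko, and Rado.

\begin{thm}[{\cite{ekr}}]
For $n > 2k$, an intersecting family of $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members, and the only families of this size consist of all $k$-subsets containing a given element.
\end{thm}

The same question can be asked about the blocks of any incidence structure, see \cite{godsilmeagher}.
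The set of all blocks through a point is called a \emph{star}, and one hopes to show that the stars are the largest intersecting families.
Adriaensen \cite{adr22a} studied this problem for graphs of polynomials and for circle geometries.
Our purpose is to give simpler proofs of the main theorems of that paper, which we now state.

Let $U_k$ be the space of polynomials over $\FF_q$ of degree at most $k$.
A subset of $U_k$ is \emph{$t$-intersecting} if any two of its members agree on at least $t$ elements of $\FF_q$.

\begin{thm}[{\cite{adr22a}}]
\label{ThmPolynomials}
Let $1 \leq t \leq k$.
A $t$-intersecting family $\mf \subseteq U_k$ has at most $q^{k+1-t}$ members.
For $t=1$ and $k \geq 2$, the families of this size are exactly the sets $\{f \in U_k : f(x_0) = y_0\}$ with $x_0, y_0 \in \FF_q$.
\end{thm}

The hypothesis $k<q$ of \cite{adr22a} will not be needed.
The next two theorems concern circle geometries, which are defined in \S \ref{SubsectionCircles}.
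For a circle $c$, let $\mt(c)$ consist of $c$ and all circles that meet $c$ in exactly one point.

\begin{thm}[{\cite{adr22a}}]
\label{ThmMobius}
In a Möbius plane of even order $q>2$, an intersecting family has at most $q(q+1)$ circles.
The families of this size are exactly the stars.
\end{thm}

\begin{thm}[{\cite{adr22a}} for ovoidal planes]
\label{ThmLaguerre}
In a Laguerre plane of order $q>2$, an intersecting family has at most $q^2$ circles.
If $q$ is odd, the families of this size are exactly the stars.
If $q$ is even, they are exactly the stars and the families $\mt(c)$.
\end{thm}

The proofs in \cite{adr22a} treat Möbius planes, Laguerre planes of odd order, and Laguerre planes of even order separately.
In each case an association scheme is built from a model of the plane in $\mathrm{PG}(3,q)$, its eigenvalues are determined, the ratio bound is applied, and the kernel of a submatrix of the incidence matrix is computed.
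Theorem \ref{ThmPolynomials} is then deduced from Theorem \ref{ThmLaguerre} by induction on $k$.

Several later papers prove these results in stronger forms.
Adriaensen \cite{adr22b} treated all known finite circle geometries and proved stability, using association schemes and the expander mixing lemma.
Aguglia, Csajbók, and Weiner \cite{acw} proved a stability version of Theorem \ref{ThmPolynomials} for $t=1$ and $q$ not too small, by the polynomial method.
Adriaensen \cite{adr25} extended the spectral approach to linear codes, and Asgarli, Csajbók, and Yip \cite{acy} solved the problem for polynomials in several variables.

We do not obtain stability, but we need far less machinery.
Theorems \ref{ThmMobius} and \ref{ThmLaguerre} are proved from the axioms by counting and one orthogonal projection.
We use no association scheme, no coordinates, and none of the theorems of Segre or Dembowski that identify the underlying geometry.
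Theorem \ref{ThmPolynomials} is proved by counting alone, with no induction and no distinction between odd and even $q$.
The method also gives the following.

\begin{thm}
\label{ThmMinkowski}
In a Minkowski plane of order $q$, an intersecting family has at most $q(q-1)$ circles.
The families of this size are exactly the stars.
\end{thm}

For ovoidal planes this is the theorem of Meagher and Spiga \cite{meagherspiga} on $\mathrm{PGL}(2,q)$, and the other known Minkowski planes are covered by \cite{adr22b}.
To our knowledge, Theorems \ref{ThmLaguerre} and \ref{ThmMinkowski} have not appeared before for arbitrary planes.

\bigskip

After the preliminaries in \S \ref{SectionPreliminaries}, we describe the method and prove its central identity in \S \ref{SectionOverview}.

\section{Preliminaries}
\label{SectionPreliminaries}

\subsection{Notation}

Vectors and matrices are real and are indexed by the circles of a circle geometry.
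We write $\one$ for the all-one vector, $I$ for the identity matrix, $J$ for the all-one matrix, and $\|v\|$ for the Euclidean norm of $v$.
The characteristic vector of a set $X$ of circles is $\chi_X$, and that of the star at a point $P$ is $\sigma_P$.

\subsection{Circle geometries}
\label{SubsectionCircles}

We recall the definition and the basic parameters, see \cite{hartmann} or \cite[\S 2]{adr22b}.
A \emph{circle geometry} consists of a set of points, a collection of subsets called \emph{circles}, and $r \in \{0,1,2\}$ partitions of the points into \emph{parallel classes}.
Two points are \emph{parallel} if they are equal or lie in a common parallel class.
Two circles are \emph{tangent} if they share exactly one point.
Apart from a non-degeneracy condition, the axioms are as follows.
\begin{enumerate}
\item Exactly one circle passes through any three pairwise non-parallel points.
\item If $P \in c$ and $Q \notin c$ are non-parallel, exactly one circle through $P$ and $Q$ is tangent to $c$.
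\item A parallel class meets each circle, and each class of another partition, in exactly one point.
\end{enumerate}
For $r = 0,1,2$ one speaks of a \emph{Möbius}, \emph{Laguerre}, or \emph{Minkowski plane} respectively.
Note that distinct circles share at most two points.

A finite circle geometry has an \emph{order} $q \geq 2$.
Circles have $q+1$ points and parallel classes have $q+r-1$ points.
The points not parallel to a given point $P$ form an affine plane of order $q$, whose lines come from the circles through $P$ and the parallel classes not through $P$.
The parallel classes account for $r$ of the $q+1$ directions of this plane.
Put
\[
 \ell = q+1-r, \qquad s = q\ell .
\]
Then the star at $P$ has $s$ circles, divided into $\ell$ \emph{pencils at $P$} of $q$ circles each.
Two distinct circles through $P$ are tangent if and only if they belong to the same pencil at $P$, and a point not parallel to $P$ lies on exactly one circle of each pencil at $P$.

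The following counts are standard.
The parity argument in (3) is that of Qvist \cite{qvist} for ovals, which also underlies Dembowski's work \cite{dembowski} on Möbius planes of even order.

\begin{lm}
\label{LmCounts}
Let $c$ be a circle and let $P$ be a point not on $c$.
\begin{enumerate}
\item[(1)] $|\mt(c)| = q^2$.
\item[(2)] Of the circles through $P$, exactly $\ell$ are tangent to $c$, and exactly $\kappa := s - \ell - \binom \ell 2$ are disjoint from $c$.
\item[(3)] If $\ell$ is odd, each pencil at $P$ contains exactly one circle tangent to $c$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) At each of its $q+1$ points, $c$ is tangent to $q-1$ circles.

(2) A circle through $P$ can meet $c$ only in the $\ell$ points of $c$ that are not parallel to $P$.
Each of these points determines one circle through $P$ tangent to $c$, and each pair of them determines one circle through $P$ meeting $c$ twice.

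(3) The circles of a pencil at $P$ divide these $\ell$ points into parts of size at most 2.
As $\ell$ is odd, some part has size 1.
So each of the $\ell$ pencils contains at least one, and hence exactly one, of the $\ell$ tangent circles.
\end{proof}

Substituting the value of $\ell$ gives
\begin{equation}
\label{EqKappa}
 q + 2\kappa = \begin{cases} q^2 - 2 & \text{in a Möbius plane,} \\ q^2 & \text{in a Laguerre or Minkowski plane.} \end{cases}
\end{equation}
In particular $\kappa>0$, except in the Möbius plane of order 2.

\section{Overview}
\label{SectionOverview}

Let $\mf$ be an intersecting family of $N$ circles in a circle geometry of order $q$.
The \emph{degree} $d(P)$ of a point $P$ is the number of members of $\mf$ through $P$.
For non-parallel points $P$ and $Q$, let $m(P,Q)$ be the number of members through both.
Projecting $\chi_\mf$ orthogonally onto the span of the stars, we write
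\[
 \chi_\mf = w + h, \qquad w = \sum_P x_P \sigma_P, \qquad \sigma_P^t h = 0 \text{ for all } P,
\]
for some real numbers $x_P$.
This notation is used in \S \ref{SectionMobius}, \S \ref{SectionLaguerre}, and \S \ref{SectionMinkowski}.

\begin{df}
The \emph{tangency matrix} $T$ has $T(c,e)=1$ if the circles $c$ and $e$ are equal or tangent, and $T(c,e) = 0$ otherwise.
\end{df}

The next lemma is a variant of the usual proof of the ratio bound \cite[\S 2.4]{godsilmeagher}.
It turns the problem into one about tangency, a relation that is also central in \cite{adr22b}.

\begin{lm}
\label{LmIdentity}
We have $\sum_P x_P = N/s$, and
\begin{equation}
\label{EqIdentity}
 h^t T h = (q+2\kappa) \|h\|^2 + \frac{2 \kappa}{s} N (N-s).
\end{equation}
\end{lm}

\begin{proof}
Since $\sum_P \sigma_P = (q+1)\one$, we have $\one^t h = 0$.
Thus $N = \one^t w = s \sum_P x_P$.

Let $D(c,e) = 1$ if $c$ and $e$ are disjoint, and $D(c,e)=0$ otherwise.
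Lemma \ref{LmCounts}(2) says that $D \sigma_P = \kappa(\one - \sigma_P)$.
Hence $Dw = \kappa \left( \frac N s \one - w \right)$, which is orthogonal to $h$.
As $\mf$ is intersecting and $N = \|w\|^2 + \|h\|^2$, we get
\[
 0 = \chi_\mf^t D \chi_\mf = w^t D w + h^t D h = \kappa \left( \frac{N^2}s - N + \|h\|^2 \right) + h^t D h .
\]
The matrix $M = \sum_P \sigma_P \sigma_P^t$ has entries $M(c,e) = |c \cap e|$.
Comparing entries for $|c \cap e| = 0, 1, 2, q+1$ shows that
\[
 2D + T + M = 2J + qI .
\]
Since $Mh = Jh = 0$, it follows that $2 h^t D h = q \|h\|^2 - h^t T h$.
Substituting this above gives \eqref{EqIdentity}.
\end{proof}

For $N \geq s$, the lemma bounds $h^t T h$ from below.
An easy upper bound will then force $N=s$, and will show that $h$ sums to zero over the circles through any two non-parallel points.
This has the following consequence.

\begin{rmk}
\label{RmkTransfer}
Let $d_R$ and $m_R$ be the functions $d$ and $m$ of the star at $R$, so that
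\[
 d_R(P) = \begin{cases} s & \text{if } R = P, \\ \ell & \text{if $R$ is not parallel to $P$,} \\ 0 & \text{otherwise,} \end{cases}
 \qquad
 m_R(P,Q) = \begin{cases} \ell & \text{if } R \in \{P,Q\}, \\ 1 & \text{if $R$ is parallel to neither,} \\ 0 & \text{otherwise.} \end{cases}
\]
Suppose that $N=s$ and that $h$ sums to zero over the circles through any two non-parallel points.
Summing $\chi_\mf = w+h$ over the circles through $P$, or through $P$ and $Q$, gives
\[
 d = \sum_R x_R d_R, \qquad m = \sum_R x_R m_R, \qquad \text{where } \sum_R x_R = 1 .
\]
So if a linear equation in the values of $d$ and $m$, possibly with a constant term, holds for every star, then it holds for $\mf$.
\end{rmk}

We prove Theorem \ref{ThmMobius} in \S \ref{SectionMobius}, where the last step is a divisibility argument.
We prove Theorems \ref{ThmLaguerre} and \ref{ThmMinkowski} in \S \ref{SectionLaguerre} and \S \ref{SectionMinkowski}, where the last step is to look at a point of largest degree.
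The proof of Theorem \ref{ThmPolynomials} in \S \ref{SectionPolynomials} can be read on its own.

\section{Möbius planes of even order}
\label{SectionMobius}

Consider a Möbius plane of even order $q>2$, so that $\ell = q+1$ is odd and $s = q(q+1)$.
Let $\mf$ be an intersecting family with $N \geq s$.

\begin{lm}
\label{LmMobius}
We have $N = s$ and $h=0$.
\end{lm}

\begin{proof}
Let $L$ be a pencil at a point $P$.
The number of circles of $L$ equal or tangent to a circle $c$ is $q$ if $c \in L$, and $0$ for the other circles $c$ through $P$.
By Lemma \ref{LmCounts}(3), it is $1$ if $P \notin c$.
Therefore $(T - qI) \chi_L = \one - \sigma_P$, and so $\chi_L^t (T - qI) h = 0$.

Each circle lies in $q+1$ pencils.
Two distinct circles lie in one common pencil if they are tangent, and in none otherwise.
Thus $T + qI = \sum_L \chi_L \chi_L^t$, summed over all pencils at all points, and we obtain $(T+qI)(T-qI)h = 0$.
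As $T$ is symmetric, this gives $\|Th\| = q\|h\|$, and hence $h^t T h \leq q \|h\|^2$.
By \eqref{EqKappa} and \eqref{EqIdentity},
\[
 (q^2 - q - 2) \|h\|^2 + \frac{2\kappa}{s} N(N-s) \leq 0 .
\]
Both $q^2-q-2$ and $\kappa$ are positive, so $h=0$ and $N=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMobius}]
Stars are intersecting families of size $s$, so it remains to show that $\mf$ is a star.
By Lemma \ref{LmMobius} and Remark \ref{RmkTransfer}, for distinct points $P$ and $Q$,
\[
 d(P) = q+1 + (q^2-1) x_P, \qquad m(P,Q) = 1 + q(x_P + x_Q).
\]
The first equation shows that $(q^2-1)x_P$ is an integer.
For distinct points $P,Q,R$, the second shows that
\[
 2q x_P = m(P,Q) + m(P,R) - m(Q,R) - 1
\]
is an integer too.
Since $q$ is even, $q^2-1$ and $2q$ are coprime, so every $x_P$ is an integer.
These integers sum to 1, so $x_P \geq 1$ for some point $P$.
Then $d(P) \geq q^2+q = N$, and $\mf$ is the star at $P$.
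\end{proof}

\section{Laguerre planes}
\label{SectionLaguerre}

\subsection{The bound}

The first step is the same for Laguerre and Minkowski planes, so we state it for both.

\begin{lm}
\label{LmBound}
Let $\mf$ be an intersecting family with $N \geq s$ in a Laguerre or Minkowski plane.
Then $N=s$, and $h$ sums to zero over the circles through any two non-parallel points.
\end{lm}

\begin{proof}
Every row of $T$ sums to $q^2$ by Lemma \ref{LmCounts}(1).
Summing over the unordered pairs of tangent circles, and using \eqref{EqKappa} and \eqref{EqIdentity}, we find
\[
 \sum_{\{c,e\}} \big( h(c) - h(e) \big)^2 = q^2 \|h\|^2 - h^t T h = - \frac{2\kappa}{s} N (N-s) \leq 0 .
\]
Hence $N=s$, and $h$ is constant on every pencil.
The circles through two non-parallel points $P$ and $Q$ comprise one circle from each pencil at $P$.
The sum of $h$ over them is therefore $\frac 1 q \sigma_P^t h = 0$.
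\end{proof}

We also need one inequality.
Let $c \in \mf$ and $P \notin c$.
All $d(P)$ members of $\mf$ through $P$ meet $c$, and by Lemma \ref{LmCounts}(2) at most $\ell$ of them meet it only once.
Thus
\begin{equation}
\label{EqTwice}
 \sum_Q m(P,Q) \geq 2 d(P) - \ell ,
\end{equation}
where $Q$ runs over the $\ell$ points of $c$ not parallel to $P$.

\subsection{Intersecting families in Laguerre planes}

In a Laguerre plane of order $q$ we have $\ell = q$ and $s = q^2$, and there are $q+1$ parallel classes of $q$ points each.
We first check that the second kind of family in Theorem \ref{ThmLaguerre} is intersecting, again by Qvist's parity argument.

\begin{lm}
\label{LmTangentFamily}
In a Laguerre plane of even order, every family $\mt(c)$ is intersecting.
\end{lm}

\begin{proof}
Any two non-parallel points $P$ and $Q$ lie on a member of $\mt(c)$.
If one of them is on $c$, we find this member in the pencil at that point which contains $c$.
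Otherwise, the circles through $P$ and $Q$ divide the $q-1$ points of $c$ parallel to neither into parts of size at most 2, and some part has size 1 because $q-1$ is odd.

There are $q^2 \binom{q+1}2$ pairs of non-parallel points, and each of the $q^2$ members of $\mt(c)$ contains $\binom{q+1}2$ of them.
So each pair lies on exactly one member.
Consequently each point lies on $q$ members, and each member meets $(q+1)(q-1)$ others, which is all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLaguerre}]
The families listed in the theorem are intersecting and have size $q^2$.
Conversely, let $\mf$ be intersecting with $N \geq q^2$.
By Lemma \ref{LmBound}, $N = q^2$ and Remark \ref{RmkTransfer} applies.
For a star and non-parallel points $P$ and $Q$, the pair $\big( m(P,Q), \, d(P)+d(Q) \big)$ is one of $(q, q^2+q)$, $(1,2q)$, and $(0,q)$.
Hence
\begin{equation}
\label{EqPair}
 q \, m(P,Q) = d(P) + d(Q) - q
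\end{equation}
holds for every star, and therefore for $\mf$.
Substituting \eqref{EqPair} into \eqref{EqTwice}, we find that if $c \in \mf$ and $P \notin c$, then
\[
 d(P) \leq \frac 1 q \sum_Q d(Q),
\]
where $Q$ runs over the $q$ points of $c$ not parallel to $P$.
Let $\Delta$ be the largest degree, and call the points of degree $\Delta$ \emph{heavy}.
The last inequality implies:
\begin{itemize}
\item[($*$)] if $c \in \mf$ misses a heavy point $P$, then all points of $c$ not parallel to $P$ are heavy.
\end{itemize}
The degrees in a parallel class sum to $N = q^2$, so their average is $q$, and $\Delta \geq q$.

\medskip

\underline{Case 1: $\Delta = q$.}
All degrees equal $q$, so $m(P,Q) = 1$ for all non-parallel $P$ and $Q$ by \eqref{EqPair}.
Hence the members of $\mf$ are pairwise tangent.
For $c \in \mf$ this gives $\mf \subseteq \mt(c)$, and both sets have size $q^2$, so $\mf = \mt(c)$.
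Moreover, the $q$ members through a point $P \notin c$ lie in one pencil at $P$ and are all tangent to $c$.
By Lemma \ref{LmCounts}(3), $q$ is even.

\medskip

\underline{Case 2: $\Delta > q$.}
Suppose that $\mf$ is not a star.
Then some member misses a heavy point, so by ($*$) every parallel class contains a heavy point.
Since the average degree is $q$, some point $R$ is not heavy.
Choose heavy points $P$ and $Q$ such that $P,Q,R$ are pairwise non-parallel.
By ($*$), every member through $R$ contains both $P$ and $Q$, so
\[
 m(P,R) = d(R) \leq 1 .
\]
On the other hand, $q \, m(P,R) = \Delta + d(R) - q > 0$ by \eqref{EqPair}.
Therefore $m(P,R) = d(R) = 1$ and $\Delta = 2q-1$.
Now \eqref{EqPair} gives $q \, m(P,Q) = 3q-2$, which is impossible for $q>2$.
So $\mf$ is a star.
\end{proof}

\section{Polynomials of bounded degree}
\label{SectionPolynomials}

For polynomials, equation \eqref{EqPair} can be obtained by a direct count, and the rest of the argument becomes shorter.
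The count uses the cosets of the subspace spanned by a polynomial without roots.
Such cosets also give the upper bound in \cite{adr25,acy}, and the way we choose these polynomials is an elementary counterpart of the criterion for the EKR module property in \cite{adr25}.

\begin{proof}[Proof of Theorem \ref{ThmPolynomials}]
A non-zero element of $U_{t-1}$ has fewer than $t$ roots.
So $\mf$ has at most one member in each of the $q^{k+1-t}$ cosets of $U_{t-1}$ in $U_k$, which proves the bound.
For $t=1$, the sets in the theorem clearly attain it.

Now let $t=1$, $k \geq 2$, and $|\mf| = q^k$.
If $u \in U_k$ has no root in $\FF_q$, then each of the $q^k$ cosets of $\vspan u$ contains at most one member of $\mf$, and hence exactly one.
Taking $u=1$, we see that $\mg = \mf \cap U_2$ has $q^2$ members, and that $\mf \cap U_1$ has $q$ members, one of each slope.
We call the latter the \emph{lines} of $\mf$.

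\medskip

\underline{Step 1: a double count.}
For $g \in U_2$, let $g(\infty)$ be its coefficient of $X^2$.
There is a unique $g \in U_2$ with prescribed values at any three distinct elements of $\FF_q \cup \{\infty\}$.
Take points $P = (x,y)$ and $Q = (x',y')$ of $(\FF_q \cup \{\infty\}) \times \FF_q$ with $x \neq x'$.
Let $d(P)$ be the number of members of $\mg$ whose graph contains $P$, and let $m(P,Q)$ be the number whose graph contains $P$ and $Q$.

Fix a non-zero $\lambda \in \FF_q$.
There are $q$ polynomials $u \in U_2$ with $u(x) = \lambda$ and $u(x') = 1$.
Each of the at most $q-1$ elements of $\FF_q \setminus \{x,x'\}$ is a root of exactly one of them, so one such $u$ has no root in $\FF_q$.
The $q^2$ solutions $g \in U_2$ of
\[
 g(x) - y = \lambda \big( g(x') - y' \big)
\]
form a union of $q$ cosets of $\vspan u$, so exactly $q$ of them belong to $\mg$.
Sum this count over all non-zero $\lambda$.
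A member of $\mg$ is counted $q-1$ times if it passes through both $P$ and $Q$, once if it passes through neither, and not at all otherwise.
Thus
\[
 q(q-1) = (q-1) \, m(P,Q) + \big( q^2 - d(P) - d(Q) + m(P,Q) \big),
\]
that is,
\begin{equation}
\label{EqPairPolynomials}
 q \, m(P,Q) = d(P) + d(Q) - q .
\end{equation}

\underline{Step 2: the lines of $\mf$ are concurrent.}
The members of $\mg$ through $(\infty,0)$ are the $q$ lines of $\mf$.
So \eqref{EqPairPolynomials} with $Q = (\infty,0)$ shows that each point $P \in \FF_q^2$ lies on exactly $d(P)/q$ of these lines.

The lines have distinct slopes, so any two of them meet in $\FF_q^2$.
Let $(x_0,y_0)$ be a point where two of them meet.
Then some point $P = (x_0,y)$ lies on none of the $q$ lines, so $d(P) = 0$.
For every $Q = (x',y') \in \FF_q^2$ with $x' \neq x_0$ we then have $m(P,Q) = 0$, and \eqref{EqPairPolynomials} gives $d(Q) = q$.
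Thus $Q$ lies on only one line.
It follows that any two lines of $\mf$ agree at $x_0$, so all of them pass through $(x_0,y_0)$.

\medskip

\underline{Step 3: conclusion.}
Suppose that $f \in \mf$ and $f(x_0) \neq y_0$.
Then $f$ agrees with none of the lines at $x_0$, and with at most one of them at each of the other $q-1$ elements of $\FF_q$.
This is impossible, since $f$ must meet all $q$ lines.
Hence $\mf \subseteq \{f \in U_k : f(x_0) = y_0\}$, and both sets have size $q^k$.
\end{proof}

\section{Minkowski planes}
\label{SectionMinkowski}

In a Minkowski plane of order $q$ we have $\ell = q-1$ and $s = q(q-1)$.
We call the classes of the two partitions \emph{rows} and \emph{columns}.
Each has $q+1$ points.

\begin{proof}[Proof of Theorem \ref{ThmMinkowski}]
Let $\mf$ be intersecting with $N \geq s$.
By Lemma \ref{LmBound}, $N=s$ and Remark \ref{RmkTransfer} applies.
Given non-parallel points $P$ and $Q$, let $P'$ be the point in the row of $P$ and the column of $Q$, and let $Q'$ be the point in the row of $Q$ and the column of $P$.
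The star at $R$ has the following values.
\[
\begin{array}{l|ccc}
 & m(P,Q) & d(P)+d(Q) & d(P')+d(Q') \\ \hline
 R \in \{P,Q\} & q-1 & q^2-1 & 0 \\
 R \in \{P',Q'\} & 0 & 0 & q^2-1 \\
 \text{any other $R$ parallel to $P$ or $Q$} & 0 & q-1 & q-1 \\
 \text{$R$ parallel to neither} & 1 & 2(q-1) & 2(q-1)
\end{array}
\]
Hence every star, and therefore $\mf$, satisfies
\begin{equation}
\label{EqPairMinkowski}
 (q^2-1) \big( m(P,Q) + 1 \big) = q \big( d(P) + d(Q) \big) + d(P') + d(Q').
\end{equation}

Let $P$ be a point of largest degree $\Delta$.
The degrees in a row or column sum to $s > (q+1)(q-2)$, so $\Delta \geq q-1$.
Suppose that some $c \in \mf$ misses $P$, and let $Q$ run over the $q-1$ points of $c$ not parallel to $P$.
Then $P'$ runs over the row of $P$, omitting $P$ and the point of $c$ in that row.
The latter point has positive degree, so $\sum_Q d(P') < s - \Delta$.
Likewise $\sum_Q d(Q') < s - \Delta$.
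Summing \eqref{EqPairMinkowski} over $Q$ and using \eqref{EqTwice}, we obtain
\[
 2(q^2-1) \Delta < 2q(q-1)\Delta + 2(s - \Delta).
\]
This simplifies to $\Delta < q-1$, a contradiction.
So $\mf$ is the star at $P$.
\end{proof}

\section{Concluding remarks}

It was asked in \cite{adr22a} what happens in circle geometries that are not ovoidal.
Theorems \ref{ThmLaguerre} and \ref{ThmMinkowski} answer this for the largest intersecting families in Laguerre and Minkowski planes, although no finite non-ovoidal Laguerre plane is known.
We end with two questions that our method leaves open.
\begin{itemize}
\item Lemma \ref{LmIdentity} also holds in Möbius planes of odd order, but Lemma \ref{LmCounts}(3) does not apply there.
These planes are not treated in \cite{adr22a}, and the ovoidal ones of order greater than 3 are settled in \cite{adr22b}.
Is there a proof from the axioms alone?
\item For $N<s$, the sum of squares in the proof of Lemma \ref{LmBound} equals $\frac{2\kappa}{s} N(s-N)$.
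Can this be used to give elementary proofs of the stability results in \cite{adr22b,acw}?
\end{itemize}

\begin{thebibliography}{ACW24}

\bibitem[ACW24]{acw}
A.~Aguglia, B.~Csajbók, and Zs.~Weiner.
\newblock Intersecting families of graphs of functions over a finite field.
\newblock {\em Ars Math. Contemp.}, 24(1), 2024.
\newblock arXiv:2201.08376.

\bibitem[ACY26]{acy}
S.~Asgarli, B.~Csajbók, and C.~H. Yip.
\newblock Intersecting families and nonvanishing multivariate polynomials over finite fields.
\newblock arXiv:2608.17785, 2026.

\bibitem[Adr22a]{adr22a}
S.~Adriaensen.
\newblock Erd\H{o}s-Ko-Rado theorems for ovoidal circle geometries and polynomials over finite fields.
\newblock {\em Linear Algebra Appl.}, 643:1--38, 2022.
\newblock arXiv:2105.05815.

\bibitem[Adr22b]{adr22b}
S.~Adriaensen.
\newblock Stability of Erd\H{o}s-Ko-Rado theorems in circle geometries.
\newblock {\em J. Combin. Des.}, 30(11):689--715, 2022.
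\newblock arXiv:2201.06067.

\bibitem[Adr25]{adr25}
S.~Adriaensen.
\newblock Intersection problems for linear codes and polynomials over finite fields.
\newblock arXiv:2512.07547, 2025.

\bibitem[Dem64]{dembowski}
P.~Dembowski.
\newblock Möbiusebenen gerader Ordnung.
\newblock {\em Math. Ann.}, 157:179--205, 1964.

\bibitem[EKR61]{ekr}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
\newblock Intersection theorems for systems of finite sets.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem[GM16]{godsilmeagher}
C.~Godsil and K.~Meagher.
\newblock {\em Erd\H{o}s-Ko-Rado theorems: algebraic approaches}.
\newblock Cambridge University Press, Cambridge, 2016.

\bibitem[Har04]{hartmann}
E.~Hartmann.
\newblock Planar circle geometries.
\newblock \url{https://www2.mathematik.tu-darmstadt.de/~ehartmann/circlegeom.pdf}, 2004.

\bibitem[MS11]{meagherspiga}
K.~Meagher and P.~Spiga.
\newblock An Erd\H{o}s-Ko-Rado theorem for the derangement graph of $\mathrm{PGL}(2,q)$ acting on the projective line.
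\newblock {\em J. Combin. Theory Ser. A}, 118(2):532--544, 2011.

\bibitem[Qvi52]{qvist}
B.~Qvist.
\newblock Some remarks concerning curves of the second degree in a finite plane.
\newblock {\em Ann. Acad. Sci. Fennicae Ser. A I Math.-Phys.}, no.~134, 1952.

\end{thebibliography}

\end{document}
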